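\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PT}{\mathcal{P}}
\newcommand{\Pp}{\mathcal{P}^{\perp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Blind Demixing and Deconvolution without Dual Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung, Krahmer, and St\"oger proved that nuclear norm minimization stably
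recovers $r$ randomly encoded messages and $r$ unknown channels from the sum
of their convolutions, with a number of measurements that is linear in $r$ up
to logarithmic factors. We give a short proof of their theorem. The error is
estimated directly in a weighted $\ell_1$-norm by symmetrization and
contraction, so that no dual certificate, sample splitting, or chaining is
needed. The proof also gives more: the sampling condition has a single
logarithmic factor, the coherence parameter no longer depends on a partition
of the measurements, and the error bound is smaller.
\end{abstract}

\section{Introduction}
Many bilinear inverse problems become linear when the two unknown vectors are
replaced by their outer product. The new unknown has rank one, and one can try
to find it by minimizing the nuclear norm. The resulting measurements are
often highly structured, however, and recovery then depends on incoherence
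properties of the signal. The usual way to exploit these properties is to
build an approximate dual certificate by the Golfing Scheme of Gross
\cite{Gro11}. This paper shows that for blind demixing and deconvolution the
construction can be skipped.

\subsection{Blind Deconvolution}
Blind deconvolution asks for two vectors of length $L$, a signal and a channel,
given only their circular convolution. Suppose that they belong to known
subspaces of dimensions $N$ and $K$. In the Fourier domain the data then take
the form $\diag(Bh)C\overline{x}$ with known $B\in\C^{L\times K}$ and
$C\in\C^{L\times N}$, which is a linear function of $hx^*$. Ahmed, Recht, and
Romberg \cite{ARR14} showed that nuclear norm minimization recovers $hx^*$ if
$C$ is Gaussian, $B$ and $h$ are incoherent, and $L$ exceeds $K+N$ by a
polylogarithmic factor. Their proof uses the Golfing Scheme.

Later work on this convex program has concentrated on noise. Krahmer and
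St\"oger \cite{KS21} analyzed the descent cone without a certificate. Their
upper bound is effective for large noise levels, but it does not give exact
recovery. Kostin, Krahmer, and St\"oger \cite{KKS23} cover all noise levels by
combining the descent cone with a golfing certificate. Chen, Fan, Wang, and Yan
\cite{CFWY23} treat random noise by comparison with a nonconvex method.

\subsection{Simultaneous Demixing and Blind Deconvolution}
If $r$ devices transmit at once, each through its own channel, the receiver
sees
\begin{equation}\label{eq:model}
 y=\sum_{i=1}^r\diag(B_ih_i)C_i\overline{x}_i+e
  =\sum_{i=1}^r\A_i(h_ix_i^*)+e,\qquad \|e\|_{\ell_2}\le\tau,
\end{equation}
with linear maps $\A_i$. Ling and Strohmer \cite{LS17} proposed to estimate
$X^0=(h_1x_1^*,\dots,h_rx_r^*)$ by solving
\begin{equation}\label{eq:program}
 \min\ \sum_{i=1}^r\|X_i\|_*\quad\text{subject to}\quad
 \Big\|\sum_{i=1}^r\A_i(X_i)-y\Big\|_{\ell_2}\le\tau,
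\end{equation}
and proved a guarantee in which $L$ grows quadratically with $r$. Jung,
Krahmer, and St\"oger \cite{JKS18} reduced this to linear growth. To our
knowledge theirs is the only proof of the linear rate for \eqref{eq:program};
it is also the one presented in the survey \cite{FGJ22}. It constructs a
partition of the measurements, proves local isometry properties by means of
chaos processes and duality of metric entropy, and follows three different
norms through the golfing iteration.

We replace all of this by two lower bounds for the measurement operator, each
proved in one step from textbook inequalities. For partial Fourier matrices
$B_i$, and in the setting of Section~\ref{sec:framework}, our
Theorem~\ref{thm:main} specializes to the following statement.

\begin{theorem}\label{thm:fourier}
Let $L\ge2$ and $\omega\ge1$, and put
$\mu_h^2=L\max_i\|B_ih_i\|_{\ell_\infty}^2$. If
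$L\ge 5\cdot10^4\,\omega\,r(K+N\mu_h^2)\log L$, then with probability at least
$1-L^{-\omega}$ every minimizer $\hat X$ of \eqref{eq:program} obeys
\[
 \|\hat X-X^0\|_F\lesssim
 \tau\min\Big\{\sqrt K;\ 1+r\sqrt{KN\log L/L}\Big\}.
\]
\end{theorem}

For matrix completion, guarantees with a single logarithm were recently
obtained by Hariri \cite{Har26} and by Yan et al.\ \cite{Yan26}. Both papers
construct dual certificates, from a truncated Neumann series and from
$U$-statistics, respectively. Our argument is closer to work on embeddings of
subspaces of $L_1$ \cite{Tal90,CP15}, as we explain in
Section~\ref{sec:outline}.

\section{General Framework and Main Result}\label{sec:framework}
\subsection{Notation}
We write $[L]=\{1,\dots,L\}$. Inner products are linear in the first argument.
The spectral, Frobenius, and nuclear norms of a matrix are
$\|\cdot\|_{2\to2}$, $\|\cdot\|_F$, and $\|\cdot\|_*$. For a linear map $R$
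between Hilbert spaces, $\|R\|_{\HS}^2=\Tr(R^*R)$. The symbol $\preceq$ is the
semidefinite order, and $\lesssim$ hides an absolute constant. As in
\cite{JKS18}, logarithms have base $2$; in particular $\exp(-\log L)\le1/L$.
A random vector is \emph{standard complex normal} if the real and imaginary
parts of its entries are independent $\mathcal N(0,\frac12)$ variables.

\subsection{The General Model}
In \eqref{eq:model}, the matrices $B_i\in\C^{L\times K_i}$ are deterministic
with $B_i^*B_i=\Id$, and all entries of the $C_i\in\C^{L\times N_i}$ together
form a standard complex normal vector. The vectors $h_i$ and $x_i$ are fixed,
with $\|h_i\|_{\ell_2}=1$. We write $x_i=\|x_i\|_{\ell_2}m_i$ with a unit
vector $m_i$, chosen arbitrarily if $x_i=0$. Put $K=\max_iK_i$,
$N=\max_iN_i$, and $n=\sum_iN_i$.

Let $\M=\bigoplus_i\C^{K_i\times N_i}$, with the inner product
$\langle Z,W\rangle=\sum_i\Tr(Z_iW_i^*)$, the associated norm $\|Z\|_F$, and
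$\|Z\|_*=\sum_i\|Z_i\|_*$. If $b_{i,\ell}$ and $c_{i,\ell}$ are the $\ell$th
columns of $B_i^*$ and $C_i^T$, then the measurement operator
$\A(Z)=\sum_i\A_i(Z_i)$ has the entries
$\A(Z)_\ell=\sum_ib_{i,\ell}^*Z_ic_{i,\ell}$. To separate its deterministic
part from its random part, define $R_\ell:\M\to\C^n$ and $g_\ell\in\C^n$ by
\[
 R_\ell Z=(b_{1,\ell}^*Z_1,\dots,b_{r,\ell}^*Z_r)^T,\qquad
 g_\ell=(c_{1,\ell}^*,\dots,c_{r,\ell}^*)^T .
\]
The $g_\ell$ are independent standard complex normal vectors. Since
$\sum_\ell\|R_\ell Z\|_{\ell_2}^2=\sum_i\|B_iZ_i\|_F^2=\|Z\|_F^2$, we have
\begin{equation}\label{eq:frame}
 \A(Z)_\ell=g_\ell^*R_\ell Z,\qquad \sum_{\ell=1}^LR_\ell^*R_\ell=\Id .
\end{equation}
Finally, let $S=(h_1m_1^*,\dots,h_rm_r^*)$, and define complementary orthogonal
projections on $\M$ by
\[
 (\Pp Z)_i=(\Id-h_ih_i^*)Z_i(\Id-m_im_i^*),\qquad \PT=\Id-\Pp .
\]

\subsection{Incoherence Assumptions}
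Our result depends on the two coherence parameters
\[
 K_\mu=L\max_{i,\ell}\|b_{i,\ell}\|_{\ell_2}^2\ge K,\qquad
 \mu_h^2=L\max_{i,\ell}|b_{i,\ell}^*h_i|^2\ge1 .
\]
The lower bounds follow by averaging over $\ell$. We abbreviate
\[
 \theta=\frac{r(K_\mu+N\mu_h^2)}{L},\qquad \kappa=\frac{rK_\mu N}{L}.
\]

\begin{lemma}\label{lem:coherence}
For all $\ell\in[L]$ and $Z\in\M$,
\[
 \|R_\ell Z\|_{\ell_2}^2\le\frac{K_\mu}{L}\|Z\|_F^2,\qquad
 \|R_\ell S\|_{\ell_2}^2\le\frac{r\mu_h^2}{L},\qquad
 \|R_\ell\|_{\HS}^2\le\kappa,\qquad
 \|R_\ell\PT\|_{\HS}^2\le\theta .
\]
\end{lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality. The next two follow from
$\|R_\ell S\|_{\ell_2}^2=\sum_i|b_{i,\ell}^*h_i|^2$ and
$\|R_\ell\|_{\HS}^2=\sum_iN_i\|b_{i,\ell}\|_{\ell_2}^2$. In the $i$th block,
the range of $\PT$ has an orthonormal basis consisting of the matrices
$h_iu^*$ and $vm_i^*$, where $u$ and $v$ run through orthonormal bases of
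$\C^{N_i}$ and $h_i^\perp$. Hence
$\|R_\ell\PT\|_{\HS}^2\le
\sum_i(N_i|b_{i,\ell}^*h_i|^2+\|b_{i,\ell}\|_{\ell_2}^2)\le\theta$.
\end{proof}

In place of $\mu_h$, the theorem of \cite{JKS18} uses the parameter
\[
 \mu_{h,\omega}^2=\min_{\{\Gamma_p\}}\ \max\Big\{\mu_h^2;\
 L\max_{i,\ell,p}|b_{i,\ell}^*T_{i,p}^{-1}h_i|^2\Big\},\qquad
 T_{i,p}=P\sum_{\ell\in\Gamma_p}b_{i,\ell}b_{i,\ell}^* .
\]
The minimum is over those partitions $\Gamma_1,\dots,\Gamma_P$ of $[L]$ that
are suitable for golfing, called $\omega$-admissible there. We only need the
evident inequality $\mu_h\le\mu_{h,\omega}$.

\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $L\ge2$ and $\omega\ge1$, and suppose that
\begin{equation}\label{eq:L}
 L\ge5\cdot10^4\,\omega\,r\,(K_\mu+N\mu_h^2)\log L .
\end{equation}
Then the following holds with probability at least $1-L^{-\omega}$. For all
$\tau\ge0$ and all $y$ of the form \eqref{eq:model}, every minimizer $\hat X$
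of \eqref{eq:program} obeys
\begin{equation}\label{eq:error}
 \|\hat X-X^0\|_F\le\tau\min\Big\{24\sqrt{K_\mu};\
 8+430\sqrt{r\kappa\log L}\Big\}.
\end{equation}
In particular, $X^0$ is the unique minimizer when $\tau=0$.
\end{theorem}

For partial Fourier matrices $K_\mu=K$, which gives Theorem~\ref{thm:fourier}.
The main theorem of Jung, Krahmer, and St\"oger follows as well.

\begin{corollary}[{\cite[Theorem 2.5]{JKS18}}]\label{cor:JKS}
Let $L\ge2$ and $\omega\ge1$. There is a constant $C_\omega$, depending only on
$\omega$, such that
\[
 L\ge C_\omega\,r\,(K_\mu\log K_\mu+N\mu_{h,\omega}^2)\log^3L
\]
implies that, with probability at least $1-L^{-\omega}$, every minimizer of
\eqref{eq:program} obeys
\[
 \|\hat X-X^0\|_F\lesssim
 \tau\sqrt{r\max\Big\{1;\frac{rK_\mu N}{L}\Big\}\log L}.
\]
\end{corollary}
\begin{proof}
Since $K_\mu\le K_\mu\log K_\mu+2$ and $N\mu_h^2\ge1$, we have
$K_\mu+N\mu_h^2\le3(K_\mu\log K_\mu+N\mu_{h,\omega}^2)$. Thus \eqref{eq:L}
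holds if $C_\omega=15\cdot10^4\,\omega$. The right-hand side of
\eqref{eq:error} is at most $438\,\tau\sqrt{r\max\{1;\kappa\}\log L}$.
\end{proof}

It is asked in \cite[Section 2.3]{JKS18} whether the partition-dependent term
in the coherence parameter can be dropped. Theorem~\ref{thm:main} shows that it
can.

\section{Preliminaries}
The standard inequalities in this section are the only results that we take
from the literature.

\subsection{Concentration Inequalities}
\begin{theorem}[Gaussian series, {\cite[Theorem 4.1.1]{Tro15}}]\label{thm:series}
Let $Y=\sum_j\zeta_jA_j$, with fixed $A_j\in\C^{d_1\times d_2}$ and independent
real standard normal variables $\zeta_j$. If $\|\E YY^*\|_{2\to2}\le v$ and
$\|\E Y^*Y\|_{2\to2}\le v$, then for $t\ge0$
\[
 \Prob(\|Y\|_{2\to2}\ge t)\le(d_1+d_2)\exp\big(-t^2/(2v)\big).
\]
\end{theorem}
By splitting into real and imaginary parts, this applies to every matrix that
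is a real-linear function of $(g_1,\dots,g_L)$. The next inequality requires
only an upper bound on the eigenvalues of the summands.

\begin{theorem}[Matrix Bernstein, {\cite[Theorem 1.4]{Tro12}}]\label{thm:bernstein}
Let $Y_\ell$ be finitely many independent self-adjoint $d\times d$ matrices
with $\E Y_\ell=0$, $Y_\ell\preceq b\,\Id$ almost surely, and
$\sum_\ell\E Y_\ell^2\preceq v\,\Id$. Then for $t\ge0$
\[
 \Prob\Big(\lambda_{\max}\Big(\sum_\ell Y_\ell\Big)\ge t\Big)
 \le d\exp\Big(-\frac{t^2/2}{v+bt/3}\Big).
\]
\end{theorem}

\begin{theorem}[Gaussian concentration, {\cite[Section 1.1]{LT91}}]\label{thm:lipschitz}
Let $g$ be standard complex normal, let $f$ be real-valued and
$\Lambda$-Lipschitz for the Euclidean norm, and let $m$ be a median of $f(g)$.
Then $\Prob(f(g)\le m-t)\le\exp(-t^2/\Lambda^2)$ for $t\ge0$.
\end{theorem}

\subsection{Suprema of Empirical Processes}
\begin{theorem}[Symmetrization and contraction]\label{thm:contraction}
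Let $\xi_1,\dots,\xi_L$ be independent centered Gaussian linear functionals on
a finite-dimensional real vector space, and let $U$ be a compact subset of this
space. For every convex increasing $\Phi:[0,\infty)\to[0,\infty)$,
\[
 \E\,\Phi\Big(\sup_{Z\in U}\Big|\sum_\ell
   \big(|\xi_\ell(Z)|-\E|\xi_\ell(Z)|\big)\Big|\Big)
 \le\E\,\Phi\Big(4\sup_{Z\in U}\Big|\sum_\ell\xi_\ell(Z)\Big|\Big).
\]
\end{theorem}
Indeed, let $\varepsilon_\ell$ be independent random signs. By symmetrization
\cite[Lemma 2.3.6]{VW96}, the left-hand side is at most
$\E\Phi(2\sup_U|\sum_\ell\varepsilon_\ell|\xi_\ell(Z)||)$. By the contraction
principle \cite[Theorem 4.12]{LT91}, applied conditionally on the $\xi_\ell$,
this is at most $\E\Phi(4\sup_U|\sum_\ell\varepsilon_\ell\xi_\ell(Z)|)$.
Finally, $(\varepsilon_\ell\xi_\ell)_\ell$ and $(\xi_\ell)_\ell$ have the same
distribution.

\section{Outline of the Proof}\label{sec:outline}
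For positive deterministic weights $\alpha_1,\dots,\alpha_L$ consider the norm
\[
 \|Z\|_\alpha=\sum_{\ell=1}^L\alpha_\ell\|R_\ell Z\|_{\ell_2}.
\]
If $\alpha_\ell\ge\|R_\ell S\|_{\ell_2}$, the error $V=\hat X-X^0$ satisfies
$\|\Pp V\|_*\le\|V\|_\alpha$. So it is enough to bound $\A$ from below in terms
of $\|\cdot\|_\alpha$, up to a small multiple of $\|\Pp\cdot\|_*$. This
reduction is carried out in Section~\ref{sec:sufficient}.

The advantage of $\|Z\|_\alpha$ is that it equals, up to a constant, the
expectation of $\sum_\ell\alpha_\ell|\re\A(Z)_\ell|$. The absolute value, unlike
the square, is Lipschitz. Theorem~\ref{thm:contraction} therefore reduces the
uniform deviation of this sum to the size of the single Gaussian element
$G=\A^*\alpha$. We need the vectors $R_\ell\PT G$ and the spectral norms of the
blocks $G_i$ to be small. The weights are chosen in Section~\ref{sec:weights}
so that all the relevant variances are of order $\theta$, and the lower bound
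is proved in Section~\ref{sec:l1}. This already gives exact recovery and the
first bound in \eqref{eq:error}. The second bound comes from one application of
the matrix Bernstein inequality in Section~\ref{sec:l2}.

Several ingredients are borrowed. Contraction followed by an $\ell_\infty$
estimate for a projection of the random vector is the mechanism in the proof by
Cohen and Peng \cite{CP15} of $\ell_1$ row sampling, which builds on Talagrand
\cite{Tal90}. For $r=1$, the unweighted norm $\sum_\ell\|Z^*b_\ell\|_{\ell_2}$
occurs in the descent cone analysis of \cite{KS21}. The series defining our
weights is the iteration of Rubio de Francia \cite{RdF84}. The rescaling in
Section~\ref{sec:l2} is familiar from ridge leverage scores \cite{AM15}, and it
modifies the usual injectivity estimate on the tangent space \cite{Gro11}. What
we add is the combination of these devices into a weighted inequality with a
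nuclear norm remainder, which takes over the role of the dual certificate.

\section{Proof of the Main Theorem}
We assume \eqref{eq:L} throughout. In particular $\theta\le1/(80\log L)\le1$,
so $rK+rN\le L$ and therefore
\begin{equation}\label{eq:dims}
 r\le L,\qquad n+1\le L,\qquad K_i+N_i\le L,\qquad \dim\M\le L^2 .
\end{equation}

\subsection{Sufficient Conditions for Recovery}\label{sec:sufficient}
\begin{lemma}\label{lem:sufficient}
Let the positive weights $\alpha_\ell$ satisfy
$\alpha_\ell^2\ge\|R_\ell S\|_{\ell_2}^2+r/L$, and let $\gamma\ge0$. Suppose
that for all $Z\in\M$
\begin{align}
 \|Z\|_\alpha&\le6\sqrt r\,\|\A(Z)\|_{\ell_2}+\tfrac12\|\Pp Z\|_*,
 \label{eq:l1}\\
 \|Z\|_F&\le4\|\A(Z)\|_{\ell_2}+2\gamma\|\Pp Z\|_F. \label{eq:l2}
\end{align}
Then every minimizer of \eqref{eq:program} obeys
$\|\hat X-X^0\|_F\le\tau\min\{24\sqrt{K_\mu};\ 8+48\gamma\sqrt r\}$.
\end{lemma}
\begin{proof}
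Put $V=\hat X-X^0$. As $X^0$ is feasible, $\|\A(V)\|_{\ell_2}\le2\tau$ and
$\|\hat X\|_*\le\|X^0\|_*$. From a compact singular value decomposition of
$(\Pp V)_i$, form $W_i$ by replacing the nonzero singular values by $1$. Then
$W=\Pp W$, $\langle V,W\rangle=\|\Pp V\|_*$, and
$\|h_im_i^*+W_i\|_{2\to2}\le1$. By duality of the nuclear and spectral norms,
\[
 \|X^0\|_*\ge\|X^0+V\|_*\ge\re\langle X^0+V,S+W\rangle
 =\|X^0\|_*+\re\langle V,S\rangle+\|\Pp V\|_* .
\]
Together with \eqref{eq:frame} this gives
\[
 \|\Pp V\|_*\le|\langle V,S\rangle|
 =\Big|\sum_\ell\langle R_\ell V,R_\ell S\rangle\Big|\le\|V\|_\alpha .
\]
Inserting this in \eqref{eq:l1}, we obtain
$\|\Pp V\|_*\le\|V\|_\alpha\le24\sqrt r\,\tau$. By
Lemma~\ref{lem:coherence} and $\alpha_\ell^2\ge r/L$,
\[
 \|V\|_F^2=\sum_\ell\|R_\ell V\|_{\ell_2}^2
 \le\|V\|_\alpha\max_\ell\frac{\|R_\ell V\|_{\ell_2}}{\alpha_\ell}
 \le24\sqrt r\,\tau\cdot\sqrt{K_\mu/r}\,\|V\|_F ,
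\]
which is the first bound. The second follows from \eqref{eq:l2} and
$\|\Pp V\|_F\le\|\Pp V\|_*$.
\end{proof}

\subsection{Constructing the Weights}\label{sec:weights}
\begin{lemma}\label{lem:weights}
There are deterministic positive weights with
$\alpha_\ell^2\ge\|R_\ell S\|_{\ell_2}^2+r/L$ such that
\begin{gather}
 \sum_\ell\alpha_\ell^2\le4r,\qquad
 \max_\ell\alpha_\ell^2\le\frac{4r\mu_h^2}{L},\label{eq:size}\\
 \sum_k\alpha_k^2\,\|R_\ell\PT R_k^*\|_{\HS}^2\le2\theta\,\alpha_\ell^2
 \qquad\text{for all }\ell\in[L].\label{eq:schur}
\end{gather}
\end{lemma}
\begin{proof}
The $L\times L$ matrix $H_{\ell k}=\|R_\ell\PT R_k^*\|_{\HS}^2$ is symmetric
with nonnegative entries. By \eqref{eq:frame} and Lemma~\ref{lem:coherence},
its row sums are $\sum_kH_{\ell k}=\|R_\ell\PT\|_{\HS}^2\le\theta$. So
$H/(2\theta)$ has norm at most $\frac12$ on both $\ell_1$ and $\ell_\infty$.
The vector $\rho_\ell=\|R_\ell S\|_{\ell_2}^2+r/L$ has $\|\rho\|_{\ell_1}=2r$
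and $\|\rho\|_{\ell_\infty}\le2r\mu_h^2/L$. Set
\[
 u=\sum_{j=0}^\infty\Big(\frac{H}{2\theta}\Big)^j\rho,\qquad
 \alpha_\ell=\sqrt{u_\ell}.
\]
Summing the geometric series gives \eqref{eq:size}. The identity
$u=\rho+Hu/(2\theta)$ shows that, entrywise, $u\ge\rho$ and $Hu\le2\theta u$.
\end{proof}

\subsection{The Weighted \texorpdfstring{$\ell_1$}{l1} Bound}\label{sec:l1}
\begin{proposition}\label{prop:l1}
For the weights of Lemma~\ref{lem:weights}, inequality \eqref{eq:l1} holds for
all $Z\in\M$ with probability at least $1-3L^2\exp(-1/(9216\,\theta))$.
\end{proposition}
\begin{proof}
Let $\xi_\ell(Z)=\alpha_\ell\re(g_\ell^*R_\ell Z)$. This is a centered normal
variable of variance $\frac12\alpha_\ell^2\|R_\ell Z\|_{\ell_2}^2$, so
$\sum_\ell\E|\xi_\ell(Z)|=\|Z\|_\alpha/\sqrt\pi$. Define
\[
 U=\{Z\in\M:\|Z\|_\alpha+\|\Pp Z\|_*\le1\},\qquad
 \Delta=\sup_{Z\in U}\Big|\sum_\ell|\xi_\ell(Z)|
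        -\frac{\|Z\|_\alpha}{\sqrt\pi}\Big| .
\]
The set $U$ is the unit ball of a norm. If $\Delta\le\frac16$, then by
homogeneity every $Z\in\M$ satisfies
\[
 \tfrac12\|Z\|_\alpha\le\frac{\|Z\|_\alpha}{\sqrt\pi}
 \le\sum_\ell\alpha_\ell|\A(Z)_\ell|
    +\tfrac16\big(\|Z\|_\alpha+\|\Pp Z\|_*\big).
\]
By Cauchy--Schwarz and \eqref{eq:size}, the sum on the right is at most
$2\sqrt r\,\|\A(Z)\|_{\ell_2}$, and \eqref{eq:l1} follows by rearranging. It
remains to estimate $\Prob(\Delta>\frac16)$.

\medskip\noindent\textbf{Step 1: The linear process.}
We have $\sum_\ell\xi_\ell(Z)=\re\langle Z,G\rangle$, where
\[
 G=\sum_k\alpha_kR_k^*g_k\in\M,\qquad\text{that is,}\qquad
 G_i=\sum_k\alpha_kb_{i,k}c_{i,k}^* .
\]
By \eqref{eq:frame},
\[
 \langle Z,G\rangle=\langle Z,\PT G\rangle+\langle\Pp Z,G\rangle
 =\sum_\ell\langle R_\ell Z,R_\ell\PT G\rangle
  +\sum_i\langle(\Pp Z)_i,G_i\rangle .
\]
Applying Cauchy--Schwarz to the terms of the first sum, and nuclear--spectral
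duality to those of the second, we get
\begin{equation}\label{eq:Xi}
 \sup_{Z\in U}\Big|\sum_\ell\xi_\ell(Z)\Big|\le\Xi:=
 \max\Big\{\max_{\ell\in[L]}\frac{\|R_\ell\PT G\|_{\ell_2}}{\alpha_\ell};\
           \max_{i\in[r]}\|G_i\|_{2\to2}\Big\}.
\end{equation}

\noindent\textbf{Step 2: The variances.}
For the vector $Y=R_\ell\PT G/\alpha_\ell\in\C^n$, inequality \eqref{eq:schur}
yields
\[
 \|\E YY^*\|_{2\to2}\le\E Y^*Y
 =\alpha_\ell^{-2}\sum_k\alpha_k^2\|R_\ell\PT R_k^*\|_{\HS}^2\le2\theta .
\]
For the matrix $G_i$, inequality \eqref{eq:size} yields
\[
 \E G_iG_i^*=N_i\sum_k\alpha_k^2b_{i,k}b_{i,k}^*
   \preceq\frac{4rN\mu_h^2}{L}\Id,\qquad
 \E G_i^*G_i=\sum_k\alpha_k^2\|b_{i,k}\|_{\ell_2}^2\Id
   \preceq\frac{4rK_\mu}{L}\Id .
\]
So Theorem~\ref{thm:series} applies with $v=4\theta$ to each of the $L+r$ terms
in $\Xi$. By \eqref{eq:dims} and a union bound,
\[
 \Prob(\Xi\ge t)\le2L^2\exp\big(-t^2/(8\theta)\big)\qquad(t\ge0).
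\]

\noindent\textbf{Step 3: Contraction.}
Let $\Phi(t)=\exp(t^2/(256\,\theta))$. The last estimate says that
$\Prob(\Phi(4\Xi)\ge s)\le2L^2s^{-2}$ for $s\ge1$. Hence, by
Theorem~\ref{thm:contraction} and \eqref{eq:Xi},
\[
 \E\Phi(\Delta)\le\E\Phi(4\Xi)\le1+\int_1^\infty2L^2s^{-2}\,ds\le3L^2 .
\]
Markov's inequality gives
$\Prob(\Delta>\frac16)\le3L^2/\Phi(\frac16)=3L^2\exp(-1/(9216\,\theta))$.
\end{proof}

\subsection{The Frobenius Bound}\label{sec:l2}
\begin{proposition}\label{prop:l2}
For $\gamma=\sqrt{80\,\kappa\log L}$, inequality \eqref{eq:l2} holds for all
$Z\in\M$ with probability at least $1-\exp(-1/(16\,\theta))$.
\end{proposition}
\begin{proof}
Let $D=\PT+(1+\gamma^2)^{-1/2}\Pp$ and $a_\ell=DR_\ell^*g_\ell$. We regard the
$a_\ell$ as vectors in the Hilbert space $\M$, with covariances
$\Sigma_\ell=\E a_\ell a_\ell^*=DR_\ell^*R_\ell D$. By \eqref{eq:frame} and
Lemma~\ref{lem:coherence},
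\[
 \sum_\ell\Sigma_\ell=D^2\preceq\Id,\qquad
 \Tr\Sigma_\ell=\|R_\ell D\|_{\HS}^2\le\theta+\frac{\kappa}{1+\gamma^2}
 \le\eta:=\frac{1}{40\log L}.
\]
The independent centered operators $Y_\ell=\Sigma_\ell-a_\ell a_\ell^*$ satisfy
$Y_\ell\preceq\Sigma_\ell\preceq\eta\,\Id$. By Lemma~\ref{lem:fourth},
$\sum_\ell\E Y_\ell^2=\sum_\ell(\Tr\Sigma_\ell)\Sigma_\ell\preceq\eta\,\Id$.
Theorem~\ref{thm:bernstein} and \eqref{eq:dims} show that
$\sum_\ell Y_\ell\preceq\frac12\Id$, except with probability at most
$L^2\exp(-3/(28\eta))\le L^{-2}\le\frac14$. Testing this operator inequality
on $D^{-1}Z$ gives
\[
 \|Z\|_F^2-\|\A(Z)\|_{\ell_2}^2\le\tfrac12\|D^{-1}Z\|_F^2
 =\tfrac12\|Z\|_F^2+\tfrac12\gamma^2\|\Pp Z\|_F^2 ,
\]
that is, $\|Z\|_F^2\le2\|\A(Z)\|_{\ell_2}^2+\gamma^2\|\Pp Z\|_F^2$ for all $Z$.
Consequently every median of
\[
 f(g_1,\dots,g_L)=\min_{\|Z\|_F=1}
 \big(2\|\A(Z)\|_{\ell_2}+\gamma\|\Pp Z\|_F\big)
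\]
is at least $1$. For $\|Z\|_F=1$ we have
$\|R_\ell Z\|_{\ell_2}^2\le K_\mu/L\le\theta$, so
\[
 \sum_\ell|(g_\ell-g_\ell')^*R_\ell Z|^2
 \le\theta\sum_\ell\|g_\ell-g_\ell'\|_{\ell_2}^2 .
\]
Thus $f$ is $2\sqrt\theta$-Lipschitz, and Theorem~\ref{thm:lipschitz} gives
$\Prob(f\le\frac12)\le\exp(-1/(16\,\theta))$. The inequality $f\ge\frac12$ is
exactly \eqref{eq:l2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take the weights of Lemma~\ref{lem:weights} and $\gamma=\sqrt{80\kappa\log L}$.
Assumption \eqref{eq:L} implies $1/(9216\,\theta)\ge5\omega\log L$. By
Propositions~\ref{prop:l1} and~\ref{prop:l2}, the probability that
\eqref{eq:l1} or \eqref{eq:l2} fails is therefore at most
\[
 4L^2\exp\big(-1/(9216\,\theta)\big)\le L^{4-5\omega}\le L^{-\omega}.
\]
Neither inequality involves $e$ or $\tau$. When both hold,
Lemma~\ref{lem:sufficient} gives \eqref{eq:error}, because $48\sqrt{80}<430$.
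\qed

\section{Outlook}
We have not optimized the numerical constants, and we do not know for which
matrices $B_i$ the remaining logarithm in \eqref{eq:L} is necessary. The
dimensional factor in \eqref{eq:error} cannot be removed from
Lemma~\ref{lem:sufficient}. That lemma applies to every feasible point whose
nuclear norm is at most $\|X^0\|_*$, and for $r=1$ and suitable $B$, Krahmer and
St\"oger \cite{KS21} exhibit such points at distance of order
$\tau\sqrt{KN/L}$ from $X^0$. Finally, the proof of Proposition~\ref{prop:l1}
uses little about the maps $R_\ell$ beyond \eqref{eq:frame} and a few variance
bounds. It would be interesting to see which other golfing arguments can be
replaced in this way.

\appendix
\section{A Fourth Moment of Complex Normal Vectors}
The following well-known identity was used in Proposition~\ref{prop:l2}.

\begin{lemma}\label{lem:fourth}
Let $a$ be the image of a standard complex normal vector under a complex-linear
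map, and let $\Sigma=\E aa^*$. Then $\E(\Sigma-aa^*)^2=(\Tr\Sigma)\Sigma$.
\end{lemma}
\begin{proof}
In an eigenbasis of $\Sigma$, with eigenvalues $s_j$, the coordinates $a_j$ are
independent and circularly symmetric, with $\E|a_j|^2=s_j$ and
$\E|a_j|^4=2s_j^2$. Hence $\E(aa^*)^2=\E\|a\|_{\ell_2}^2aa^*$ is diagonal, and
its $j$th entry is $2s_j^2+s_j\sum_{k\ne j}s_k=s_j^2+s_j\Tr\Sigma$. Subtracting
$\Sigma^2$ gives the claim.
\end{proof}

\end{document}
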